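\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The dyadic and the continuous Hilbert transforms on finitely many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $L^p$ norm of the dyadic Hilbert transform with values in a
$d$-dimensional Banach space is at most an absolute multiple of the norm of the
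Hilbert transform on trigonometric polynomials of degree $2^{\lceil dp^*\rceil}$,
where $p^*=\max(p,p/(p-1))$. Degree $2^{o(d)}$ does not suffice. In every Banach
space, $n$ generations of the dyadic operator are equivalent to degree $2^n$.
\end{abstract}

\section{Introduction}

Let $h_p$ be the $L^p$ norm of the Hilbert transform $\cH$ with values in a Banach
space $X$, and let $m_p$ be the UMD constant of $X$. The theorems of
\textsc{Bourgain} \cite{Bou} and \textsc{Burkholder} \cite{Bur} give
$m_p^{1/2}\lesssim h_p\lesssim m_p^2$, and \textsc{Lorist}--\textsc{van Neerven}
\cite{LvN} recently showed that both exponents are sharp. A more faithful model
for $\cH$ than the martingale transforms is the dyadic Hilbert transform
\[ \cS : h_{I_\pm}\mapsto \pm h_{I_\mp} \]
of \textsc{Domelevo}--\textsc{Petermichl}. They proved in \cite{DP1} that its norm
$s_p$ satisfies
\begin{equation}\label{dp}
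 s_p\lesssim h_p ,
\end{equation}
and they proved the converse in \cite{DP2}; see also \cite{DP3}.

\medskip

The proof of \eqref{dp} rests on Bourgain's modulation and calls on $\cH$ at
arbitrarily high frequencies. In this paper we determine how much of the Hilbert
transform is needed. Write $h_p(N)$ for the norm of $\cH$ on trigonometric
polynomials of degree at most $N$. If $X$ has dimension $d$, we improve
\eqref{dp} to
\begin{equation}\label{new}
 s_p\lesssim h_p(2^n)\qquad\text{for } n\geq dp^*,
\end{equation}
with an absolute constant. The left hand side is still the norm of the full
operator. The exponent $dp^*$ has the optimal order in $d$ for each fixed $p$,
and in $p$ for each fixed $d$.

There are two steps. The first holds in every Banach space, UMD or not, and for
$1\leq p\leq\infty$: the first $n$ generations of $\cS$ have norm comparable to
$h_p(2^n)$. Here modulation is replaced by an exact average over automorphisms
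of a tree. The second and harder step is that $dp^*$ generations determine
$s_p$. We smooth a Bellman function by the logarithmic Monge--Amp\`ere flow. This
flow turns out to preserve the four point inequality that describes $\cS$, and
its smoothing effect does not depend on the dimension.

\medskip

The second step also shows that $h_p$ and $m_p$ are attained, up to an absolute
factor, on $dp^*$ scales. This is an analog of the theorem of
\textsc{Tomczak-Jaegermann} \cite{TJ} that $d$ vectors suffice to compute a
2-summing norm in dimension $d$. Finite versions of $h_p$ and $m_p$ were studied
by \textsc{Pietsch}--\textsc{Wenzel} \cite{PW} and \textsc{Wenzel} \cite{Wen}. We
know of no earlier bound of the form \eqref{new}. Our proofs do not use
\eqref{dp} or its converse, and we do not optimize the absolute constants.

\section{Main results}

Banach spaces are real and nonzero; a complex space is regarded as a real one.
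The letter $C$ denotes absolute constants, $q$ is the exponent conjugate to $p$,
and $p^*=\max(p,q)$. The operator $\cH$ acts on $\T=\R/\Z$. On $I_0=[0,1)$ we use
the Haar functions $h_I=|I|^{-1/2}(\chi_{I_+}-\chi_{I_-})$, and $\cS$ annihilates
the constants and $h_{I_0}$. For signs $\alpha_I$, the martingale transform
$T_\alpha$ annihilates the constants and sends $h_I$ to $\alpha_Ih_I$.

A function has \emph{$n$ generations} if it is constant on the dyadic intervals
of length $2^{-n}$. Let $s_p(n)$ be the $L^p_X$ norm of $\cS$ on such functions,
and let $m_p(n)$ be the supremum of the norms of the $T_\alpha$ on them. For
$1<p<\infty$, the sequences $s_p(n)$, $m_p(n)$ and $h_p(N)$ increase to $s_p$,
$m_p$ and $h_p$.

\begin{theorem}\label{scale}
For every Banach space $X$, every $1\leq p\leq\infty$ and every $n\geq2$,
\[ C^{-1}h_p(2^n)\leq s_p(n)\leq C\,h_p(2^n). \]
\end{theorem}

Letting $n\to\infty$ gives \eqref{dp} and, up to a constant, its converse. Our
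main result is the following.

\begin{theorem}\label{dim}
Let $X$ have dimension $d$, let $1<p<\infty$ and $n\geq2$. Then
\[ s_p\leq C\Big(1+\frac{dp^*}{n}\Big)h_p(2^n). \]
The same bound holds for $h_p$, and $m_p\leq C(1+dp^*/n)\,m_p(n)$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $A\geq1$. There is $\vartheta>0$ such that for every
sufficiently large $d$, some space $X$ of dimension $d$ satisfies
\[ s_p> A\,h_p(2^{\lceil\vartheta d\rceil}). \]
\end{theorem}

The order in $p$ is optimal for a simpler reason. We always have
$h_p(2^n)\leq Cn$ by Lemma \ref{fejer} below, while $s_p\gtrsim h_p\gtrsim p^*$
by the scalar case \cite{Pic}. We do not know whether $dp^*$ can be replaced by
$d+p^*$ when both parameters grow.

\section{Proof of Theorem \ref{scale}}

\paragraph{Using four digits}
Give $\Z_4^n$ the uniform probability, and let $\E_k$ be the conditional
expectation given the first $k$ digits. With $f_k=\E_kf$, put
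\[ R_kf(\omega)=\tfrac12\big(f_k(\omega_1,\dots,\omega_{k-1},\omega_k-1)
   -f_k(\omega_1,\dots,\omega_{k-1},\omega_k+1)\big). \]
Let $R^{(n)}=R_1+\dots+R_n$, and let $r_p(n)$ be its norm on $L^p_X$. The
sequence $r_p(n)$ is nondecreasing. It is subadditive, since the last digits can
be treated with the first ones frozen. Testing on $x\cos(\pi\omega_1/2)$ shows
$r_p(1)\geq1$.

We have $\cS=\sum_IS_I$ with $S_If=(f,h_{I_+})h_{I_-}-(f,h_{I_-})h_{I_+}$. Label
the grandchildren of $I$ by
\[ I^0=I_{++},\quad I^1=I_{-+},\quad I^2=I_{+-},\quad I^3=I_{--}. \]
Then $S_If=\frac12(\langle f\rangle_{I^{j-1}}-\langle f\rangle_{I^{j+1}})$ on
$I^j$, for $j\in\Z_4$. So the intervals $I$ of even generation contribute a copy
of $R_1+R_2+\cdots$. Those of odd generation contribute another copy on each half
of $I_0$. Hence
\begin{equation}\label{sr}
 s_p(n)\leq 2r_p(\lfloor n/2\rfloor).
\end{equation}

\paragraph{Averaging over the tree}
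Let $\Gamma$ be the group of permutations of $\Z_4^n$ of the form
$(\gamma\omega)_k=\omega_k+\gamma_k(\omega_1,\dots,\omega_{k-1})$, with arbitrary
functions $\gamma_k$. It acts isometrically on $L^p_X$ by
$U_\gamma f=f\circ\gamma$.

\begin{lemma}\label{average}
For every real antisymmetric matrix $A$ indexed by $\Z_4^n$,
\[ \frac1{|\Gamma|}\sum_{\gamma\in\Gamma}U_\gamma^{-1}AU_\gamma
   =\sum_{k=1}^n\frac{\langle A,R_k\rangle}{\langle R_k,R_k\rangle}R_k, \]
where $\langle\cdot,\cdot\rangle$ is the Hilbert--Schmidt product.
\end{lemma}

\begin{proof}
The average is the orthogonal projection of $A$ onto the invariant matrices. The
entry $(\omega,\omega')$ of an invariant matrix depends only on the first $k$
with $\omega_k\neq\omega_k'$ and on $\omega_k-\omega_k'$. If the matrix is
antisymmetric, the entry vanishes unless this difference is $\pm1$, and it changes
sign with the difference. Such matrices are spanned by the $R_k$, which are
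mutually orthogonal.
\end{proof}

Take first for $A$ the operator $\cS$ on $2n$ generations. The $S_I$ are mutually
orthogonal, so the average is $R^{(n)}$ and
\begin{equation}\label{rs}
 r_p(n)\leq s_p(2n).
\end{equation}

Next identify $\Z_4^n$ with the $4^n$ equal subintervals of an interval, in the
natural order given by expansion in base 4. Let $A_n$ be the compression of the
Hilbert transform of the line to the corresponding step functions. Its entries
are $\phi(a-b)/\pi$, where $\phi$ is odd and
$\phi(m)=\int_0^1\!\int_0^1(m+x-y)^{-1}dx\,dy$ for $m\geq1$. In particular
$\phi(1)=2\log2$ and $\phi(3)=10\log2-6\log3$. By translation and dilation
invariance, all coefficients in Lemma \ref{average} equal the one for $n=1$,
which is $(3\phi(1)-\phi(3))/(2\pi)$. We obtain the exact formula
\begin{equation}\label{exact}
 R^{(n)}=\frac{\pi}{\log(27/4)}\,\frac1{|\Gamma|}
 \sum_{\gamma\in\Gamma}U_\gamma^{-1}A_nU_\gamma .
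\end{equation}

\paragraph{Truncating the kernel}
Let $k_N(t)=1/(\pi t)$ for $1/N\leq|t|\leq1/2$ and $k_N(t)=0$ for $|t|<1/N$. Let
$\kappa(N)$ be the norm of convolution with $k_N$ on $L^p_X(\T)$. The next
comparison is classical.

\begin{lemma}\label{fejer}
For $N\geq2$ we have $|h_p(N)-\kappa(N)|\leq C$.
\end{lemma}

\begin{proof}
The conjugate of the Fej\'er kernel $F_N$ is
\[ \tilde F_N(t)=2\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)\sin2\pi jt
   =\cot\pi t-\frac{\sin2\pi Nt}{2N\sin^2\pi t}. \]
Using $|\tilde F_N|\leq N$ for $|t|<1/N$ and the last expression elsewhere, we get
$\|\tilde F_N-k_N\|_1\leq C$. Since $\tilde F_N*f=\cH(F_N*f)$, this gives
$\kappa(N)\leq h_p(N)+C$. Conversely, $\cH f=(2\tilde F_{2N}-\tilde F_N)*f$ if $f$
has degree at most $N$, and $\|k_{2N}-k_N\|_1\leq1$.
\end{proof}

\paragraph{Comparing $\cH$ and $R^{(n)}$}
Let $N=2\cdot4^n$. Compress convolution with $k_N$ to the step functions on the
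$4^n$ equal subintervals of $[0,1/2)$. The resulting matrix differs from $A_n$
only next to the diagonal, by at most $\phi(1)/\pi<1/2$ in each entry. So
\eqref{exact} gives
\begin{equation}\label{up}
 r_p(n)\leq2(\kappa(N)+1).
\end{equation}

For the converse we use the averaging of \textsc{Petermichl} \cite{Pet}. It gives
zero for $\cS$, but not for $R^{(n)}$ in the natural order. Let $K$ be the kernel
of $R_1$ on $[0,1)$ in this order, and $\varphi(t)=\int K(y+t,y)\,dy$. The
function $\varphi$ is odd, supported in $[-1,1]$ and bounded by 2. Moreover
\[ \int_0^1\varphi=\iint_{x>y}K=\frac{2+2+2-2}{16}=\frac14. \]
Place $R^{(n)}$ on an arc of length $\ell\leq1/2$ and average over all rotations.
The result has norm at most $r_p(n)$ and is convolution with
$\sum_{k=1}^n4^{k-1}\varphi(4^{k-1}t/\ell)$. Integrating against $d\ell/\ell^2$
over $[1/8,1/2]$ gives an operator of norm at most $6r_p(n)$ with kernel
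\[ \frac1t\int_{2t}^{Nt}\varphi(v)\,dv. \]
This kernel is within 4 of $1/(4t)$ for $1/N\leq|t|\leq1/2$, and it is bounded by
$2N$. Therefore
\begin{equation}\label{down}
 \tfrac\pi4\kappa(N)\leq6r_p(n)+8.
\end{equation}

We have $r_p(n)\geq1$, $h_p(N)\geq1$ and $|\kappa(N)-\kappa(N/2)|\leq1$. Combining
\eqref{sr}, \eqref{rs}, \eqref{up}, \eqref{down}, Lemma \ref{fejer} and the
subadditivity of $r_p$, we conclude that
\begin{equation}\label{equiv}
 s_p(n)\asymp r_p(\lfloor n/2\rfloor)\asymp r_p(n)\asymp h_p(2^n),\qquad n\geq2,
\end{equation}
with absolute constants. This proves Theorem \ref{scale}.

\section{Proof of Theorem \ref{dim}}

\paragraph{The weak form}
Let $B$ be a bilinear form on a real vector space $E$ of dimension $D$. For
$\bz=(z_0,z_1,z_2,z_3)\in E^4$ with mean $\bar z$, and $\Phi:E\to\R$, put
\[ \cA(\bz)=B(z_0-z_2,z_1-z_3),\qquad
   J\Phi(\bz)=\frac14\sum_{j=0}^3\Phi(z_j)-\Phi(\bar z). \]
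A \emph{martingale with $N$ steps} is a sequence $Z_k=\E_kZ_N$, where
$Z_N:\Z_4^N\to E$. Given the first $k-1$ digits, the four possible values of
$Z_k$ form a quadruple $\bz_k$. We write $\cA(Z)=\sum_k\E\cA(\bz_k)$. Note that
\[ \E\Phi(Z_N)-\Phi(Z_0)=\sum_k\E J\Phi(\bz_k). \]
The main example is $E=X\times X^*$ with
\begin{equation}\label{form}
 B((x,y),(x',y'))=\tfrac18\big(\langle x,y'\rangle-\langle x',y\rangle\big).
\end{equation}
For $Z_N=(f,g)$, the definition of $R_k$ then gives
$\cA(Z)=\E\langle R^{(N)}f,g\rangle$.

If $J\Phi\geq\cA-\eps$, summing along a martingale produces an error $N\eps$. The
heart of the proof is that the number of steps can be replaced by the dimension.

\begin{lemma}\label{key}
Let $K\subset E$ be compact and convex with $0$ in its interior, and let $\eps>0$.
Suppose that $\Phi:E\to\R$ is convex and $J\Phi\geq\cA-\eps$ on $K^4$. Then every
martingale $Z$ with values in $K$, with any number $N$ of steps, satisfies
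\[ \cA(Z)\leq128\big(\E\Phi(Z_N)-\Phi(Z_0)+8D\eps\big). \]
\end{lemma}

The next three paragraphs prove this lemma. We identify $E$ with $\R^D$, and
$|\cdot|$ is the Euclidean norm. No estimate will depend on this choice.

\paragraph{Periodic initial data}
We first replace $\Phi$ by a smooth function $\Psi_0$ with positive definite
Hessian such that
\begin{equation}\label{initial}
 |\Psi_0-\Phi|\leq\eps\ \text{ on }K,\qquad J\Psi_0\geq\cA-2\eps\ \text{ on }E^4,
\end{equation}
and such that $\Psi_0-M'|z|^2$ is periodic for some large $M'$.

Let $V(\bu)=\frac14\sum|u_j-\bar u|^2$, and consider the convex function
\[ \Phi_M(z)=\min_{w\in K}\big(\Phi(w)+M|z-w|^2\big). \]
Given $\bz$, let $w_j$ be the minimizer for $z_j$ and put $\bu=\bz-\bw$. Using
$\bar w$ as a competitor for $\bar z$, we get
\[ J\Phi_M(\bz)\geq J\Phi(\bw)+MV(\bu)\geq\cA(\bw)-\eps+MV(\bu). \]
Also $\cA(\bz)\leq\cA(\bw)+L_0(\sqrt{V(\bu)}+V(\bu))$, with $L_0$ depending only
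on $B$ and $K$. For large $M$ we thus have $J\Phi_M\geq\cA-2\eps$ and $MV\geq\cA$
on $E^4$, and $|\Phi_M-\Phi|\leq\eps/2$ on $K$.

Since $0$ is interior to $K$, the function $\theta=\Phi_M-M|\cdot|^2$ tends to
$-\infty$ at infinity. So for large $L$ the function
\[ M|z|^2+\max_{\lambda\in L\Z^D}\theta(z-\lambda) \]
equals $\Phi_M$ near $K$. It is a maximum of functions that are each a translate
of $\Phi_M$ plus an affine function. Hence it is convex and satisfies the second
inequality in \eqref{initial}. Both properties survive mollification and the
addition of a small positive multiple of $|z|^2$. This produces $\Psi_0$, with
$M'>M$.

\paragraph{Using the Monge--Amp\`ere flow}
We need the following theorem of \textsc{Cao} \cite{Cao}. On a compact K\"ahler
manifold of complex dimension $D$ with K\"ahler form $\omega_0$, and for any
smooth real function $F$, the equation
\[ \partial_t\varphi=\log\frac{(\omega_0+i\partial\bar\partial\varphi)^D}{\omega_0^D}+F,
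   \qquad\varphi(0)=0, \]
has a unique smooth solution for all $t\geq0$ with
$\omega_0+i\partial\bar\partial\varphi>0$.

Apply it on $\mathbb{C}^D/L(\Z^D+i\Z^D)$, with
$\omega_0=i\partial\bar\partial[\Psi_0(\operatorname{Re}\zeta)]$ and
$F=\log\det\nabla^2\Psi_0(\operatorname{Re}\zeta)$. By uniqueness $\varphi$ does
not depend on $\im\zeta$. So $\Psi=\Psi_0+\varphi$ is a smooth solution of
\begin{equation}\label{flow}
 \partial_t\Psi=\log\det\nabla^2\Psi,\qquad\nabla^2\Psi>0,\qquad\Psi(0,\cdot)=\Psi_0,
\end{equation}
and $\Psi(t,z)-M'|z|^2$ is periodic in $z$. Subscripts $a,b,i$ on $\Psi$ denote
directional derivatives in $z$.

\begin{lemma}\label{flowlemma}
For all $t>0$ and $a,z,w\in E$ the following hold.
\begin{enumerate}
\item[(i)] $J\Psi(t,\cdot)\geq\cA-2\eps$ on $E^4$.
\item[(ii)] $|\Psi_{aaa}|\leq\sqrt{2/t}\,\Psi_{aa}^{3/2}$.
\item[(iii)] $\Psi(t,\frac{z+w}2)-\Psi(t,w)\leq\frac12(\Psi_0(z)-\Psi_0(w))+Dt\log4$.
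\end{enumerate}
\end{lemma}

Parts (i) and (iii) use a maximum principle in several points, in the manner of
\textsc{Korevaar} \cite{Kor}. Part (ii) is a version of the third derivative
estimate of \textsc{Calabi} \cite{Cal}; see \cite{HW} for such estimates along
this flow and \cite{Fox} for a dimension free elliptic counterpart.

\begin{proof}
(i) For positive definite matrices let $\mathsf a(P,Q)=(P+Q)/2$ and
$\mathsf h(P,Q)=2(P^{-1}+Q^{-1})^{-1}$. As quadratic forms,
\[ \mathsf h(P,Q)[w]=\min\big\{\tfrac12(P[u]+Q[v]):\tfrac12(u+v)=w\big\}. \]
Since $\mathsf h(P,Q)=P\,\mathsf a(P,Q)^{-1}Q$ and $\mathsf h\leq\mathsf a$, we
have
\begin{equation}\label{means}
 \det\mathsf h(P,Q)^2\leq\det\mathsf h(P,Q)\det\mathsf a(P,Q)=\det P\det Q.
\end{equation}

The function $G=J\Psi(t,\cdot)-\cA$ is periodic under simultaneous translations
of the four points. It tends to $+\infty$ with $V(\bz)$, uniformly for bounded
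$t$. By the maximum principle, it suffices to show $\partial_tG\geq0$ at a point
$\bz$ where $G(t,\cdot)$ is minimal. Let $P_j$ and $P$ be the Hessians of
$\Psi(t,\cdot)$ at $z_j$ and $\bar z$. The second order condition is
\[ \frac14\sum_jP_j[u_j]-P[\bar u]\geq2\cA(\bu)\qquad\text{for all }\bu\in E^4. \]
The right hand side vanishes if $u_1=u_3$. Minimizing over such $\bu$ with
$\bar u$ fixed gives $P\leq\mathsf h(\mathsf h(P_0,P_2),\mathsf a(P_1,P_3))$. By
\eqref{means},
\[ (\det P)^2\leq\det\mathsf h(P_0,P_2)\det\mathsf a(P_1,P_3). \]
The choice $u_0=u_2$ gives in the same way
\[ (\det P)^2\leq\det\mathsf a(P_0,P_2)\det\mathsf h(P_1,P_3). \]
Multiply these inequalities and use the identity in \eqref{means}. We get
$(\det P)^4\leq\prod_j\det P_j$, which by \eqref{flow} says $\partial_tG\geq0$.

(ii) Let $\mu(t,z,a)=\Psi_{aaa}\Psi_{aa}^{-3/2}$. It is periodic in $z$, odd in
$a$ and homogeneous of degree 0 in $a$. Suppose that $\sqrt t\,\mu$ has a positive
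maximum over $0\leq t\leq T$, and work at a point where it is attained. A linear
change of coordinates only adds a constant to \eqref{flow}. So we may assume that
$\nabla^2\Psi$ is the identity at this point, that $|a|=1$, and that the matrix
$(\Psi_{aij})$ is diagonal, with entries $\lambda_i$. The first and second order
conditions in $a$ show that $a$ is an eigenvector with eigenvalue $\mu$, and that
the other eigenvalues are at most $\mu/2$.

Differentiating \eqref{flow} gives
\[ \partial_t\Psi_{aa}=\sum_i(\Psi_{aaii}-\lambda_i^2),\qquad
   \partial_t\Psi_{aaa}=\sum_i(\Psi_{aaaii}-3\lambda_i\Psi_{aaii}+2\lambda_i^3). \]
Move the pair $(z,a)$ along the line $s\mapsto(z+se_i,\,a-\frac s2\lambda_ie_i)$.
At $s=0$, the first derivative of $\Psi_{aa}$ is $\Psi_{aai}-\lambda_ia_i=0$. The
second derivatives of $\Psi_{aa}$ and $\Psi_{aaa}$ are
\[ \Psi_{aaii}-\tfrac32\lambda_i^2\qquad\text{and}\qquad
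   \Psi_{aaaii}-3\lambda_i\Psi_{aaii}+\tfrac32\lambda_i^3. \]
The second derivative of $\mu$ along each of these lines is nonpositive.
Subtracting their sum from $\partial_t\mu$, we obtain
\[ \partial_t\mu\leq\sum_i\lambda_i^2\big(\tfrac12\lambda_i-\tfrac34\mu\big)
   \leq-\tfrac14\mu^3. \]
Since $\partial_t(\sqrt t\,\mu)\geq0$ at the maximum, $t\mu^2\leq2$ there.

(iii) Fix $z$ and put
\[ G(t,w)=2\Psi(t,\tfrac{z+w}2)-2\Psi(t,w)+\Psi_0(w)-\Psi_0(z). \]
Then $G(0,\cdot)\leq0$ by convexity, and $G\to-\infty$ as $|w|\to\infty$,
uniformly for bounded $t$. At a maximum in $w$ we have
$\nabla^2\Psi(t,\frac{z+w}2)\leq4\nabla^2\Psi(t,w)$, so that
$\partial_tG\leq2D\log4$. Hence $G\leq2Dt\log4$.
\end{proof}

\paragraph{Removing the error}
Fix $t=2\eps$ and write $\Psi$ for $\Psi(t,\cdot)$. We claim that at every point
\begin{equation}\label{hess}
 |B(a,b)|\leq(\Psi_{aa}\Psi_{bb})^{1/2}\qquad\text{for all }a,b\in E.
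\end{equation}
By homogeneity we may assume $\Psi_{aa}(z)=\Psi_{bb}(z)=t/2$. By (ii), the
function $s\mapsto\Psi_{aa}(z+sa)^{-1/2}$ is Lipschitz with constant
$(2t)^{-1/2}$, and its value at $0$ is $2(2t)^{-1/2}$. So $\Psi_{aa}(z+sa)\leq2t$
for $|s|\leq1$, and likewise for $b$. The quadruple $\bz=(z+a,z+b,z-a,z-b)$
therefore has $J\Psi(\bz)\leq t$. Now (i) gives $4B(a,b)\leq t+2\eps=2t$.
Replacing $b$ by $-b$ completes the proof of \eqref{hess}.

Next let $\bz$ be any quadruple, and put $a=(z_0-z_2)/4$ and $b=(z_1-z_3)/4$. The
four points $\frac12z_j+\frac14(z_{j-1}+z_{j+1})$ are $\bar z\pm a$ and
$\bar z\pm b$. Let $\psi(s_1,s_2)$ be the average of $\Psi(\bar z+s_1a+s_2b)$ over
the four rotations of $(s_1,s_2)$ by multiples of $\pi/2$. By convexity,
$\psi\leq\frac14\sum\Psi(z_j)$ at the vertices of the square $|s_1|+|s_2|\leq1$,
and hence on all of it. By \eqref{hess}, the Laplacian of $\psi$ is at least
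$2|B(a,b)|$. So the mean of $\psi$ on the inscribed circle is at least
$\Psi(\bar z)+|B(a,b)|/4$. This gives an inequality with no error term:
\[ J\Psi\geq\tfrac1{64}\cA\quad\text{on }E^4. \]
Sum it along the martingale $(Z+Z_0)/2$, and use (iii) and \eqref{initial}:
\begin{align*}
 \tfrac1{256}\cA(Z)&\leq\E\Psi\big(\tfrac{Z_N+Z_0}2\big)-\Psi(Z_0)\\
 &\leq\tfrac12\big(\E\Phi(Z_N)-\Phi(Z_0)\big)+\eps+2D\eps\log4.
\end{align*}
Lemma \ref{key} follows.

\paragraph{Stopping times}
On a product $E=X\times Y$ of normed spaces let
$\rho(x,y)=\|x\|^p/p+\|y\|^q/q$. We cut a martingale into bounded pieces by the
usual construction of principal sets.

\begin{lemma}\label{stop}
Let $Z$ be a nonzero martingale with $N$ steps in $X\times Y$. There are atoms $Q$
of the filtration, martingales $Z^Q$ on $Q$ with at most $N$ steps, and numbers
$\lambda_Q>0$ with the following properties. Each step of $Z$ belongs to exactly
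one $Z^Q$, and the other steps of the $Z^Q$ are trivial. Moreover
\[ \rho(Z^Q)\leq\lambda_Q\ \text{ at all times},\qquad
   \sum_Q\lambda_Q|Q|\leq256\,p^*\,\E\rho(Z_N). \]
\end{lemma}

\begin{proof}
Let $\nu=\min(p,q)$. The function $\rho^{1/\nu}$ is convex, being the $\ell^\nu$
norm of two nonnegative convex functions. So $u_k=\E_k[\rho(Z_N)^{1/\nu}]$
satisfies $\rho(Z_k)\leq u_k^\nu$. Also $u_{k+1}\leq4u_k$.

Select the whole space. Inside a selected atom $Q$, on which $u$ has the value
$u_Q$, select the maximal atoms on which $u>2u_Q$, and iterate. Let $Z^Q$ be $Z$
started at $Q$ and stopped at these atoms. Along $Z^Q$ we have $u\leq8u_Q$, so we
may take $\lambda_Q=64u_Q^\nu$. The atoms selected inside $Q$ cover at most half
of it. By Doob's inequality,
\[ \sum_Qu_Q^\nu|Q|\leq2\,\E\max_ku_k^\nu\leq2(p^*)^\nu\,\E\rho(Z_N). \]
Finally $(p^*)^\nu=p^*\,(p^*)^{1/(p^*-1)}\leq2p^*$.
\end{proof}

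\paragraph{A Bellman function for $n$ steps}
Let $E=X\times X^*$, so that $D=2d$, and let $B\neq0$ be any bilinear form on $E$.
Let $\beta(n)>0$ be the best constant in $\cA(Z)\leq\beta(n)\,\E\rho(Z_n)$ for
martingales with $n$ steps. We show that
\begin{equation}\label{general}
 \sup_N\beta(N)\leq C\Big(1+\frac{dp^*}n\Big)\beta(n).
\end{equation}

Write $\beta=\beta(n)$. For $0\leq k\leq n$ let
\[ \phi_k(z)=\inf\big\{\beta\,\E\rho(Z_k)-\cA(Z):Z\text{ has }k\text{ steps},\ Z_0=z\big\}. \]
Then $0\leq\phi_k\leq\beta\rho$. Concatenating martingales gives
\[ \phi_{k+1}(\bar z)\leq\frac14\sum_j\phi_k(z_j)-\cA(\bz). \]
The convex envelopes $\Phi_k$ of the $\phi_k$ satisfy the same inequality. To see
this, replace the $z_j$ by independent finitely valued random vectors with means
$z_j$ and take expectations. The mean of $\cA$ is $\cA(\bz)$, because $\cA$ is
affine in each of the four points separately.

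The convex function $\Phi=\frac1n(\Phi_0+\dots+\Phi_{n-1})$ therefore satisfies
$0\leq\Phi\leq\beta\rho$ and
\[ J\Phi(\bz)\geq\cA(\bz)-\frac{\Phi_0(\bar z)-\Phi_n(\bar z)}n
   \geq\cA(\bz)-\frac{\beta\rho(\bar z)}n. \]
Decompose a martingale $Z$ with $N$ steps by Lemma \ref{stop}. Apply Lemma
\ref{key} to each $Z^Q$, with $K=\{\rho\leq\lambda_Q\}$ and
$\eps=\beta\lambda_Q/n$. Multiply by $|Q|$ and sum. The terms in $\Phi$ telescope,
and
\begin{align*}
 \cA(Z)&\leq128\Big(\E\Phi(Z_N)-\Phi(Z_0)+\frac{16d\beta}n\sum_Q\lambda_Q|Q|\Big)\\
 &\leq C\Big(1+\frac{dp^*}n\Big)\beta\,\E\rho(Z_N).
\end{align*}
This is \eqref{general}. For the form \eqref{form}, duality gives
$\beta(n)=r_p(n)$. The bounds for $s_p$ and $h_p$ now follow from \eqref{equiv}.

For $m_p$, replace the minus sign in \eqref{form} by a plus sign. For $e=(x,y)$
write $[e]=\langle x,y\rangle$. By polarization,
\[ \cA(\bz)=\big[\tfrac14(z_0+z_1-z_2-z_3)\big]-\big[\tfrac14(z_0-z_1-z_2+z_3)\big]. \]
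Split each digit into two sign tosses, in the two ways indicated by this formula.
Each term then sums to the weak form of a dyadic martingale transform with $2n$
generations and coefficients in $\{0,1\}$. Hence
$\beta(n)\leq2m_p(2n)\leq4m_p(n)$. Conversely, a dyadic step $z\pm e$ can be
written as $(z+e,z+e,z-e,z-e)$ or as $(z+e,z-e,z-e,z+e)$. Then $\cA$ equals $[e]$
or $-[e]$ respectively. Hence $m_p(N)\leq\beta(N)$, and \eqref{general} completes
the proof of Theorem \ref{dim}.

\section{Proof of Theorem \ref{sharp}}

We place a tree of depth $n$ in a space of dimension $O(n)$, in such a way that
short martingales cannot profit from the overlaps. The coloring and its decoding
are modeled on the tree codes of \textsc{Schulman} \cite{Sch} and their list
decoding by \textsc{Braverman}--\textsc{Efremenko} \cite{BE}. The final passage
from an operator to a space is a variant of the one in \cite{LvN}.

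\paragraph{Coloring the tree}
Fix $0<\eta<1$ and an integer $M\geq2+2\eta^{-3}$. A \emph{node} is a word in
$\Z_4$ of length less than $n$. The \emph{branch} of $\omega\in\Omega=\Z_4^n$
consists of the $n$ nodes that are prefixes of $\omega$. A \emph{subtree} is a set
of nodes closed under taking prefixes. Order the nodes by length, and
lexicographically within each length.

\begin{lemma}\label{color}
There is an integer $b=b(\eta,M)$ such that for every $n$ the nodes can be colored
with $bn$ colors as follows. The colors on each branch are distinct. In every
subtree with at most $Mn$ nodes, at most $\eta n$ nodes share their color with
another node of the subtree.
\end{lemma}

\begin{proof}
Color the nodes in order, each uniformly at random among the colors not used by
its ancestors. In a fixed subtree with at most $Mn$ nodes, a node repeats an
earlier color of the subtree with conditional probability at most $M/(b-1)$. A
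violation requires at least $\eta n/2$ repetitions, whose positions can be chosen
in at most $2^{Mn}$ ways. There are at most $16^{Mn}$ such subtrees, since each is
determined by listing in order which children of its nodes it contains. So the
probability of a violation is at most $32^{Mn}(M/(b-1))^{\eta n/2}$, which is less
than 1 for large $b$.
\end{proof}

Let $\col(v)$ be the color of $v$. Regard $\mathbb{C}^{bn}$ as a real Euclidean
space with inner product $(\cdot,\cdot)$, and define the unit vectors
\[ u_\omega=\frac1{\sqrt n}\sum_{k=1}^ni^{\omega_k}e_{\col(\omega_1\dots\omega_{k-1})}. \]
Let $U$ be the linear map on the real space $\ell^1(\Omega)$ that sends the basis
vector at $\omega$ to $u_\omega$. The function $\omega\mapsto u_\omega$ satisfies
\begin{equation}\label{long}
 R^{(n)}u=-iu,\qquad|(u_\omega,iu_{\omega'})|\leq\eta+\frac1n.
\end{equation}
For the inequality, note that a common node of the two branches contributes only
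if they split there, and apply Lemma \ref{color} to their union.

\paragraph{Action on short martingales}

\begin{lemma}\label{short}
Let $m\leq\sqrt\eta\,n$, and let $f,g:\Z_4^m\to\ell^1(\Omega)$ take values in the
unit ball. Then
\[ \big|\E\,(R^{(m)}Uf,\,iUg)\big|\leq20\sqrt\eta. \]
\end{lemma}

\begin{proof}
Let $\Omega_v$ be the set of $\omega$ whose branch contains the node $v$. For a
color $c$, let $\Omega_c$ be the union of the $\Omega_v$ with $\col(v)=c$; this
union is disjoint. For $a\in\ell^1(\Omega)$ put
\[ a^v=\sum_{\omega\in\Omega_v}a(\omega)\,i^{\omega_{|v|+1}},\qquad
   a^c=\sum_{\col(v)=c}a^v=\sqrt n\,(Ua)_c. \]
We view $|a|$ as a measure on $\Omega$. Then $|a^c|\leq|a|(\Omega_c)$ and
$\sum_c|a|(\Omega_c)=n\|a\|_1$. Moreover
\begin{equation}\label{split}
 \sum_v\big|\im\big(a^v\,\overline{a'^{\,v}}\big)\big|\leq\|a\|_1\|a'\|_1,
\end{equation}
because for two point masses only the node where they split contributes. We have
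to estimate
\[ n\,\E(R^{(m)}Uf,iUg)=\sum_c\E\im\big(R^{(m)}f^c\;\overline{g^c}\big). \]
The plan is to replace each color by a single node.

Let $w_j^c=\E_j(|f|+|g|)(\Omega_c)$, and let $\tau_c$ be the first $j\leq m$ with
$w_j^c>\eta$, or $\infty$ if there is none. Put $L_j=\{c:\tau_c\leq j\}$. Since
$\sum_cw_0^c\leq2n$, the maximal inequality gives $\E|L_m|\leq2n/\eta$.

We construct adapted subtrees $\cT_0\subset\dots\subset\cT_m$. To get $\cT_j$,
start from $\cT=\cT_{j-1}$, with $\cT_{-1}$ empty. Look for a node $v\notin\cT$
such that, among the prefixes of $v$ outside $\cT$ (including $v$), a proportion
greater than $\eta$ has its color in $L_j$. Add these prefixes to $\cT$ for the
first such $v$, and repeat until there is none.

At every stage, at least $\eta|\cT|$ nodes of $\cT$ have colors in $L_m$. If
$|\cT_m|>Mn$, then at some stage $(M-1)n<|\cT|\leq Mn$, and Lemma \ref{color}
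gives $|L_m|\geq\eta(M-2)n$. By the choice of $M$,
\begin{equation}\label{size}
 \mathbb{P}(|\cT_m|>Mn)\leq\eta.
\end{equation}

For $c\in L_m$, let $v(c)$ be the first node of color $c$ in $\cT_{\tau_c}$. If
there is none, we set $a^{v(c)}=0$ and $\Omega_{v(c)}=\emptyset$. Call a node $v$
\emph{bad} if its color $c$ is in $L_m$ and $v$ is not $v(c)$. We claim that if
$|\cT_m|\leq Mn$, every branch has at most $2\eta n$ bad nodes.

Indeed, a bad node in $\cT_{\tau_c}$ shares its color with $v(c)$, and by Lemma
\ref{color} there are at most $\eta n$ of these. Any other bad node lies in
$\cT_{j+1}\setminus\cT_j$ and has its color in $L_j$, for some $0\leq j\leq m$;
here $\cT_{m+1}$ is the set of all nodes. Since the construction of $\cT_j$ has
terminated, such nodes form a proportion at most $\eta$ of the part of a branch in
$\cT_{j+1}\setminus\cT_j$. Summing over $j$ proves the claim.

Now define, with $f_j=\E_jf$,
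\[ \tilde f^c=\sum_{\tau_c<j\leq m}(f_j-f_{j-1})^{v(c)}, \]
and define $\tilde g^c$ in the same way. The node $v(c)$ is known at time
$\tau_c$, so this is a sum of martingale differences. We estimate
$f^c-f_0^c-\tilde f^c$ in $L^2$, before and after $\tau_c$.

The part up to time $\tau_c$ vanishes if $\tau_c=0$. Otherwise
$|f^c_{\tau_c\wedge m}|\leq w^c_{\tau_c\wedge m}\leq4\eta$, so its squared norm is
at most $4\eta w_0^c$. The squared norm of the part after $\tau_c$ is at most
\[ \E\,\chi_{\{c\in L_m\}}|f^c-f^{v(c)}|^2
   \leq\E\,\chi_{\{c\in L_m\}}|f|(\Omega_c\setminus\Omega_{v(c)}). \]
Summed over $c$, this is at most the expected maximal number of bad nodes on a
branch. By the claim and \eqref{size}, that is at most $3\eta n$. Altogether
\[ \sum_c\|f^c-f_0^c-\tilde f^c\|_2^2\leq11\eta n,\qquad\sum_c\|f^c-f_0^c\|_2^2\leq n, \]
and the same holds for $g$.

The operator $R^{(m)}$ is an antisymmetric contraction of $L^2$ and annihilates
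the constants. So replacing $f^c,g^c$ by $\tilde f^c,\tilde g^c$ changes our sum by
at most $(2\sqrt{11\eta}+11\eta)n\leq18\sqrt\eta\,n$. The new sum is
\[ \sum_{j=1}^m\E\sum_{c\in L_{j-1}}
   \im\Big((R_jf)^{v(c)}\,\overline{(g_j-g_{j-1})^{v(c)}}\Big). \]
The nodes $v(c)$ are distinct. By \eqref{split}, this sum has absolute value at
most $2m\leq2\sqrt\eta\,n$.
\end{proof}

Put $N_1(x)=\max_\omega|(x,iu_\omega)|$ and $\delta=2^{14}p^*\sqrt\eta$. For
arbitrary $f$ and $g$, apply Lemma \ref{stop} to the pair $(f,g)$. The two
components of $Z^Q$ are bounded by $(p\lambda_Q)^{1/p}$ and $(q\lambda_Q)^{1/q}$,
whose product is at most $2\lambda_Q$. Lemma \ref{short}, applied to each piece,
gives $|\E(R^{(m)}Uf,iUg)|\leq\delta\,\E\rho(f,g)$. By duality,
\begin{equation}\label{operator}
 \|N_1(R^{(m)}Uf)\|_{p}\leq\delta\|f\|_{L^p_{\ell^1}},\qquad m\leq\sqrt\eta\,n.
\end{equation}

\paragraph{The norm}
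Take $\eta$ so small that $\delta\leq1$. For large $d$ let $n=\lfloor d/2b\rfloor$
and $m=\lfloor\sqrt\eta\,n\rfloor\geq2$. View $\mathbb{C}^{bn}$ as a subspace of
the Euclidean space $\R^d$, with $N_1$ defined on $\R^d$ by the same formula. Let
$X$ be $\R^d$ with the norm
\[ \|x\|=N_1(x)+\sqrt\delta\,N_2(x)+\delta|x|,\qquad
   N_2(x)=\min_{a\in\ell^1(\Omega)}\big(|x-Ua|+\delta\|a\|_1\big). \]
Both $N_1$ and $N_2$ are dominated by $|\cdot|$. By \eqref{long} we have
$\|u_\omega\|\leq3\delta$, while $\|iu_\omega\|\geq N_1(iu_\omega)=1$. Hence, by
\eqref{rs},
\[ s_p\geq r_p(n)\geq\frac1{3\delta}. \]

Let $C_p\geq1$ bound all the $R^{(k)}$ on Hilbert space valued $L^p$. It is finite
by \eqref{equiv} and the Hilbert space version of the theorem of M.~Riesz. Given
$f:\Z_4^m\to X$, write $f=f'+Ua$ with $|f'|+\delta\|a\|_1=N_2(f)$ pointwise. By
\eqref{operator},
\[ \|N_1(R^{(m)}f)\|_p\leq C_p\big\||f'|\big\|_p+\delta\|a\|_{L^p_{\ell^1}}
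   \leq2C_p\delta^{-1/2}\|f\|_{L^p_X}. \]
The other two terms of the norm contribute at most
$2\sqrt\delta\,C_p\||f|\|_p\leq2C_p\delta^{-1/2}\|f\|_{L^p_X}$. So
$r_p(m)\leq4C_p\delta^{-1/2}$, and \eqref{equiv} gives
\[ \frac{s_p}{h_p(2^m)}\geq\frac1{C\,C_p\sqrt\delta}. \]
Choose $\eta$ so that the right hand side exceeds $A$. With
$\vartheta=\sqrt\eta/(4b)$ we have $m\geq\lceil\vartheta d\rceil$ for all large
$d$. This proves Theorem \ref{sharp}.

\end{document}
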